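\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hG}{\hat\Gamma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vol}[1]{\langle #1\rangle}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Exponentially Accurate Reduction and Long-Time Stability\\ of Many Vortex Dimers in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

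\begin{abstract}
A close pair of like-signed point vortices, or dimer, spins so quickly that it sets the time step for the whole system. Smith and Boghosian removed the spin of one dimer by Lie transforms, formally and to fourth order in its size. We treat any number $M$ of dimers at once, to all orders and with rigorous bounds. The dimers may have unrelated sizes, all at most $\eps$, and may be in resonance. Of the surrounding motion we ask only that the centers stay apart. We first reduce the equations to a system that is free of the fast time scales and whose error on a fixed time interval is $\exp(-c\eps^{-2/M})$. We then prove that the spin rate of each dimer, although of order $\eps^{-2}$ or larger, changes by at most a power of $\ln t$ over exponentially long times. The constants do not depend on the ratios of the sizes. When all circulations have one sign, the stability result needs no assumption on the motion. Two four-vortex examples show that resonant couplings cannot be dropped, and that the logarithmic bound can fail if one pair is not like-signed.
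\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Close Pairs in Point-Vortex Dynamics}

The point-vortex model replaces a planar ideal flow by finitely many Hamiltonian equations~\cite{Aref}. Close like-signed pairs are a persistent feature of its solutions. They survive for long times in simulations~\cite{LZ}, and their robustness has been attributed to adiabatic invariance~\cite{SC}. They also make the equations expensive to integrate, because a pair of size $\eps$ turns at a rate of order $\eps^{-2}$.

Smith and Boghosian~\cite{SB} regarded such a pair as a single vortex with an internal spin, and constructed Lie transforms that make this description valid through fourth order in $\eps$. Their numerical errors scale as $\eps^5$ for the internal motion and $\eps^4$ for the rest. Their derivation is formal and concerns one dimer. They suggest applying it to several dimers in turn, but only through third order.

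Rigorous results exist for particular arrangements. Khanin~\cite{Khanin} found invariant tori for hierarchical configurations. Ibrahim and Shen~\cite{IS} proved that nested clusters persist for times longer than any fixed power of $1/\eps$. F\'ejoz and Wang~\cite[Theorem B]{FW} proved that the separation of two vortices in a bounded domain changes by $O(\eps^3)$ up to times $\exp(c/\eps^2)$, as long as the pair stays away from the wall. That is the time scale of averaging over one fast phase~\cite{Neishtadt}.

\subsection{Posing the Problem}

A large vortex system may contain many dimers side by side. Their spin rates can resonate, and then the dimers exchange action. The rates can also differ by arbitrarily large factors, and the centers may move chaotically. We ask whether the fast motion can still be removed, how accurately, and for how long each dimer keeps its size.

The natural tool is Nekhoroshev theory~\cite{Nekhoroshev,Poschel,GCB}, which has been extended to slowly varying perturbations~\cite{GZ,Bounemoura}. For dimers of comparable size, those extensions lead one to expect stability for some exponentially long time. Their constants, however, depend on the conditioning of the Hessian of the integrable part, and recent multiscale estimates~\cite{Multi} are likewise expressed through its scales. Here the condition number is the fourth power of the largest size ratio, so it is unbounded. Estimates that are uniform in the frequencies are known for the total energy of fast harmonic oscillators~\cite{GHL,BGPP}. They assume constant frequencies and do not control the individual actions.

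\subsection{Outline of the Solution}

We prove two theorems for $M$ dimers of sizes at most $\eps$, in units where the centers stay at least a unit distance apart. Neither assumes nonresonance or any bound on the size ratios.

Theorem~\ref{thm:red} is the reduction. A canonical transformation replaces the equations by a system for the $N-M$ centers and the spins, in which only resonant combinations of the spin angles appear. On a fixed time interval its error can be made as small as $\exp(-c\eps^{-2/M})$. For a prescribed tolerance, its rates are bounded independently of $\eps$.

Theorem~\ref{thm:long} is the long-time estimate. With $p=M(M-1)/2$, every spin rate $\Omega_a$ satisfies
\begin{equation}
|\Omega_a(t)-\Omega_a(0)|\le C\,[\ln(e+t)]^{p}
\qquad\text{for}\quad 0\le t\le\exp\!\big(c\,\eps^{-2/(p+1)}\big).
\label{eq:law}
\end{equation}
This is an absolute bound on a quantity of order $\eps^{-2}$ or larger. If the size ratios are bounded, $p$ may be replaced by $M-1$. Both theorems also hold in a bounded domain, where the case $N=2$, $M=1$ gives the estimate of~\cite{FW} for a like-signed pair.

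The proof has three steps. We first remove the leading strain on each dimer, starting from the smallest. Afterwards every spin rate has a bounded time derivative, whatever the sizes. We then apply a resonant normal form of the type in~\cite{Poschel}, estimating vector fields as in~\cite{Fasso}. Finally we confine the spin rates by the resonant zones of~\cite{Poschel,GCB}, using a bound on scaled projections from weighted least squares~\cite{Stewart,BT} in place of a bound on the Hessian. The first step and this use of scaled projections are what make the estimates uniform.

\section{Point-Vortex Dynamics}

Consider $N$ vortices with positions $z_j=x_j+iy_j$ and circulations $\Gamma_j\ne0$. A phase function evolves by $\dot f=\{f,H\}$, where
\begin{equation}
H=-\frac1{2\pi}\sum_{j<k}\Gamma_j\Gamma_k\ln|z_j-z_k|,\qquad
\{f,g\}=\sum_j\frac1{\Gamma_j}\big(\partial_{x_j}f\,\partial_{y_j}g-\partial_{y_j}f\,\partial_{x_j}g\big).
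\end{equation}
The equations are unchanged when lengths are multiplied by $d$ and times by $d^2$. Throughout, $C$ and $c$ denote positive constants that depend only on $N$ and the circulations, and may change from line to line.

\section{Many Vortex Dimers}

\subsection{Centers of Circulation and Relative Coordinates}

Select $M\ge1$ disjoint pairs. Pair $a$ has positions $z_a^\pm$ and circulations $\Gamma_a^\pm$, with $\Gamma_a^+\Gamma_a^->0$. Put
\begin{equation}
\hG_a=\Gamma_a^++\Gamma_a^-,\qquad \gamma_a=\frac{\Gamma_a^+\Gamma_a^-}{\hG_a},\qquad
z_a^\pm=w_a\pm\frac{\Gamma_a^\mp}{\hG_a}\,\zeta_a .
\end{equation}
Thus $w_a$ is the center of circulation and $\zeta_a=z_a^+-z_a^-$. An unpaired vortex counts as its own center. The $N-M$ centers have positions $w_j=X_j+iY_j$ and circulations $\hG_j$, and $w$ denotes the vector of all the $X_j$ and $Y_j$. We use the following hypothesis.

\medskip
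\noindent(S) \emph{The solution exists on $[0,T]$, and during this time any two centers are at least a unit distance apart.}
\medskip

\noindent Any other lower bound on the distances reduces to this one by scaling.

\subsection{Action-Angle Variables}

Let $r_a=|\zeta_a|$ and $\mu_a=\Gamma_a^+\Gamma_a^-/4\pi$, and define
\begin{equation}
I_a=\tfrac12|\gamma_a|r_a^2,\qquad \theta_a=\operatorname{sgn}(\gamma_a)\arg\zeta_a,\qquad
\Omega_a=\frac{\mu_a}{I_a}=\frac{|\hG_a|}{2\pi r_a^2}.
\end{equation}
The bracket becomes
\begin{equation}
\{f,g\}=\sum_a\big(\partial_{I_a}f\,\partial_{\theta_a}g-\partial_{\theta_a}f\,\partial_{I_a}g\big)
+\sum_j\frac1{\hG_j}\big(\partial_{X_j}f\,\partial_{Y_j}g-\partial_{Y_j}f\,\partial_{X_j}g\big).
\end{equation}
The internal energy of dimer $a$ is $h_a=-\mu_a\ln(2I_a/|\gamma_a|)$. Under $h=\sum_ah_a$ alone, $\dot\theta_a=\Omega_a$ and everything else is constant.

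\section{Ordering}

\subsection{Ordering the Dimers}

Set $\eps_a=r_a(0)$ and number the dimers so that
\begin{equation}
\eps=\eps_1\ge\eps_2\ge\dots\ge\eps_M,\qquad S=(\eps_1/\eps_M)^2 .
\end{equation}
We take $\eps\le c$ and place no restriction on $S$. The initial values $I_a^0$ and $\Omega_a^0$ are comparable to $\eps_a^2$ and $\eps_a^{-2}$.

Let $\cC$ be the set of real $w$ for which all centers are at least $1/2$ apart. For $0<s\le1$ define the complex domain
\begin{equation}
\cD_s=\big\{\,|I_a/I_a^0-1|<s/2,\quad|\operatorname{Im}\theta_a|<s,\quad \operatorname{dist}_\infty(w,\cC)<s/100\,\big\}.
\end{equation}
We call $(I_a/I_a^0,\theta_a,w)$ the \emph{scaled coordinates}. Functions are extended to $\cD_s$ by treating each complex position and its conjugate as independent. On $\cD_1$ the extensions of $\zeta_a$ and $\bar\zeta_a$ have modulus below $4\eps_a$, and those of $w_j-w_k$ and its conjugate have modulus above $2/5$.

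\subsection{Ordering the Hamiltonian}

Let $H_a$ be the vortex Hamiltonian in which dimers $1,\dots,a$ are resolved and each remaining dimer is merged into one vortex at its center. Then $H_M=H$, and $H_0(w)$ is the $(N-M)$-vortex Hamiltonian. Expanding the logarithms as in~\cite{SB} gives
\begin{equation}
H_a=H_{a-1}+h_a+Q_a,\qquad
Q_a=\frac1{2\pi}\operatorname{Re}\sum_{\ell\ge2}\frac{q_{a\ell}}{\ell}\,\zeta_a^\ell\sum_j\frac{\Gamma_j}{(w_a-z_j)^\ell},
\label{eq:Q}
\end{equation}
where $q_{a\ell}=\Gamma_a^-(\Gamma_a^+/\hG_a)^\ell+\Gamma_a^+(-\Gamma_a^-/\hG_a)^\ell$. In particular $q_{a1}=0$ and $q_{a2}=\gamma_a$. The inner sum runs over the vortices of $H_{a-1}$, resolved or merged, other than the center $w_a$.

The function $Q_a$ has zero mean in $\theta_a$, and depends only on $w$ and on dimers $1,\dots,a$. A dimer $b<a$ enters through
\[
\Gamma_b^+(w_a-z_b^+)^{-\ell}+\Gamma_b^-(w_a-z_b^-)^{-\ell},
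\]
which has no term linear in $\zeta_b$. Hence, on $\cD_1$,
\begin{equation}
|Q_a|\le C\eps_a^2,\qquad |\partial_{\theta_b}Q_a|\le C\eps_a^2\eps_b^2\quad(b<a).
\label{eq:Qbound}
\end{equation}
The factor $\eps_b^2$ will cancel the spin rate of dimer $b$. In physical terms, the strain on a dimer changes at a bounded rate, however quickly its neighbors spin.

\section{Lie Transform Perturbation Theory}

\subsection{Removing the Strain}

Define the generators
\begin{equation}
\chi_a=\Omega_a^{-1}\partial_{\theta_a}^{-1}Q_a,\qquad
\partial_\theta^{-1}f(\theta)=\frac1{2\pi}\int_0^{2\pi}\tau f(\theta+\tau)\,d\tau .
\end{equation}
They satisfy $\{h_a,\chi_a\}+Q_a=0$. For one dimer, the first two terms of $\chi_1$ correspond to the generators $g_2$ and $g_3$ of~\cite{SB}. Let $\Phi_a^\tau$ be the Hamiltonian flow of $\chi_a$, and put $\Phi_a=\Phi_a^1$ and $\Phi=\Phi_M\circ\dots\circ\Phi_1$.

\begin{proposition}\label{prop:strain}
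The canonical map $\Phi$ and its inverse are defined on $\cD_{1/2}$. They move $I_a$ by at most $C\eps_a^4$, $\theta_a$ by at most $C\eps_a^2$, and $w$ by at most $C\eps^4$. Moreover $H\circ\Phi=h+H_0+F$, where on $\cD_{1/4}$
\begin{equation}
|\partial_{\theta_a}F|\le C\eps_a^4,\qquad|\partial_{I_a}F|\le C\eps_a^2,\qquad|\partial_wF|\le C\eps^4 .
\label{eq:F}
\end{equation}
\end{proposition}

\begin{proof}
Equation~\eqref{eq:Qbound} and Cauchy's inequality give, on $\cD_{3/4}$,
\begin{gather*}
|\partial_{\theta_a}\chi_a|+|\partial_w\chi_a|\le C\eps_a^4,\qquad
|\partial_{I_b}\chi_a|\le C\eps_a^4\eps_b^{-2}\ \ (b\le a),\qquad
|\partial_{\theta_b}\chi_a|\le C\eps_a^4\eps_b^2\ \ (b<a),\\
|\partial_wH_{a-1}|\le C,\qquad|\partial_{I_b}H_{a-1}|\le C\eps_b^{-2},\qquad|\partial_{\theta_b}H_{a-1}|\le C\eps_b^2\ \ (b<a).
\end{gather*}
Since $\eps_a\le\eps_b$ for $b\le a$, the first line gives the stated displacements. They are $O(\eps^2)$ in scaled coordinates, so the compositions below all map $\cD_{1/2}$ into $\cD_{3/4}$.

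The two lines together give $|\{H_{a-1},\chi_a\}|\le C\eps_a^4$. We also have $|\{Q_a,\chi_a\}|\le C\eps_a^4$, because $|\partial_{I_b}Q_a|\le C\eps_a^2\eps_b^{-2}\le C$ and the other derivatives of $Q_a$ are $O(\eps_a^2)$. From $\{h_a,\chi_a\}=-Q_a$ and an integration by parts in $\tau$,
\begin{equation}
H_a\circ\Phi_a=H_{a-1}+h_a+F_a,\qquad
F_a=\int_0^1\big(\{H_{a-1},\chi_a\}+\tau\{Q_a,\chi_a\}\big)\circ\Phi_a^\tau\,d\tau .
\label{eq:Fa}
\end{equation}
Thus $|F_a|\le C\eps_a^4$, and $F_a$ involves only $w$ and dimers $1,\dots,a$.

Apply Eq.~\eqref{eq:Fa} for $a=M,M-1,\dots,1$. A map $\Phi_b$ with $b<a$ neither moves nor depends on any dimer beyond $b$, so it leaves $h_a$ unchanged. We obtain
\[
F=\sum_aF_a\circ\Phi_{a-1}\circ\dots\circ\Phi_1 .
\]
Dimer $b$ appears only in the terms with $a\ge b$, and these are all $O(\eps_b^4)$. Cauchy's inequality now gives Eq.~\eqref{eq:F}.
\end{proof}

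It pays to use $\Omega_a$ in place of $I_a$ as a coordinate. The map $\Phi$ changes each $\Omega_a$ by at most a constant $C_0$. In the variables $x=(\Omega,\theta,w)$, the vector field of $H\circ\Phi$ is $\cX_0+\cY$, where
\begin{equation}
\cX_0=\Omega\cdot\partial_\theta,\qquad
\cY^{\Omega_a}=-\frac{\Omega_a^2}{\mu_a}\partial_{\theta_a}F,\qquad
\cY^{\theta_a}=-\partial_{I_a}F,\qquad \cY^w=\{w,H_0+F\}.
\end{equation}
By Eq.~\eqref{eq:F}, \emph{every component of $\cY$ is bounded by a constant on $\cD_{1/4}$}. The sizes of the dimers no longer appear.

\subsection{All Orders}

Put $\sigma=1/500$, and let $\cB$ be the real box $|\Omega_a-\Omega_a^0|\le\Omega_a^0/20$. For $G\subset\cB$ and $s\le\sigma$, let $\cU_s$ be the complex $s$-neighborhood of $G\times\mathbb{T}^M\times\cC$ in the maximum norm. It lies in $\cD_{1/4}$. For $k\in\Z^M$ write $|k|=\sum_a|k_a|$. For a vector field $\cP=\sum_k\cP_k(\Omega,w)e^{ik\cdot\theta}$ set
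\begin{equation}
\|\cP\|_s=\sum_ke^{s|k|}\sup_{\cU_s}|\cP_k|_\infty .
\end{equation}
The coefficients of $\cY$ decay like $e^{-|k|/4}$. Hence $\|\cY\|_\sigma\le B$ for a constant $B\ge1$ that does not depend on $G$.

Let $\ad_\cW\cP=D\cP\,\cW-D\cW\,\cP$. Cauchy's inequality in $(\Omega,w)$ and the bound $|k|e^{-\delta|k|}\le1/\delta$ give $\|\ad_\cW\cP\|_{s-\delta}\le4\delta^{-1}\|\cW\|_s\|\cP\|_s$. Using $j$ steps of width $\delta/j$, and $j^j\le e^jj!$, we find
\begin{equation}
\frac1{j!}\|\ad_\cW^j\cP\|_{s-\delta}\le\eta^j\|\cP\|_s,\qquad \eta=4e\|\cW\|_s/\delta .
\label{eq:Lie}
\end{equation}
If $\eta\le1/2$, the time-one flow of $\cW$ maps $\cU_{s-\delta}$ into $\cU_s$, and it pulls a field back by the convergent series $\exp(\ad_\cW)$.

Given an accuracy parameter $L\ge1$ and a constant $A\ge700B$, define
\begin{equation}
n=\lceil3L\rceil,\qquad K=4n/\sigma,\qquad\alpha=AK .
\label{eq:params}
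\end{equation}
For a subspace $V\subset\R^M$, we call $\Omega$ \emph{nonresonant modulo $V$} if $|k\cdot\Omega|\ge\alpha$ for every integer vector $k\notin V$ with $|k|\le K$.

\begin{proposition}\label{prop:nf}
Suppose that every point of $G$ is nonresonant modulo $V$. There is a real-analytic canonical map $\Psi:\cU_{\sigma/2}\to\cU_\sigma$, with inverse defined on $\cU_{\sigma/4}$, such that
\begin{equation}
H\circ\Phi\circ\Psi=h+Z+R,\qquad Z=\sum_{k\in V,\ |k|\le K}Z_k(I,w)\,e^{ik\cdot\theta}.
\label{eq:nf}
\end{equation}
Both maps move $x$ by less than $\sigma/100$. The vector fields of $Z$ and $R$ satisfy $\|\cZ\|_{\sigma/2}\le2B$ and $\|\cR\|_{\sigma/2}\le Be^{-2L}$.
\end{proposition}

\begin{proof}
Let $\delta=\sigma/2n=2/K$. Suppose that after $j<n$ steps the field is $\cX_0+\cZ+\cR$ on $\cU_s$, $s=\sigma-j\delta$. Suppose also that $\cZ$ and $\cR$ are Hamiltonian, that $\cZ$ has only the harmonics allowed in Eq.~\eqref{eq:nf}, and that
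\[
\|\cZ\|_s\le2B(1-2^{-j}),\qquad\|\cR\|_s\le2^{-j}B .
\]
This holds for $j=0$ with $\cZ=0$ and $\cR=\cY$.

Split $\cR=\cR'+\cP+\cR''$. Here $\cR''$ contains the harmonics with $|k|>K$, $\cR'$ the remaining ones in $V$, and $\cP$ the remaining ones outside $V$. Each part is Hamiltonian, since the bracket is invariant under shifts of $\theta$. For the harmonics of $\cP$ we have $|k\cdot\Omega|\ge\alpha-K\sigma\ge\alpha/2$ on $\cU_s$. Define
\[
\cW_k=\frac{\cP_k}{ik\cdot\Omega}+\frac{\cP_k^\Omega\cdot\partial_\theta}{(ik\cdot\Omega)^2}.
\]
Direct differentiation shows that $\ad_\cW\cX_0=-\cP$. It also shows that, if $\sum P_ke^{ik\cdot\theta}$ generates $\cP$, then $\sum P_ke^{ik\cdot\theta}/(ik\cdot\Omega)$ generates $\cW$. So the flow of $\cW$ is real and canonical. We have $\|\cW\|_s\le4\|\cR\|_s/\alpha$, and therefore $\eta\le8e\|\cR\|_s/A<1/2$.

The pulled-back field is $\cX_0+(\cZ+\cR')+\cR_+$, with
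\[
\cR_+=\cR''+\sum_{m\ge1}\frac{\ad_\cW^m(\cZ+\cR)}{m!}-\sum_{m\ge1}\frac{\ad_\cW^m\cP}{(m+1)!}.
\]
By Eq.~\eqref{eq:Lie},
\[
\|\cR_+\|_{s-\delta}\le e^{-K\delta}\|\cR\|_s+2\eta\cdot4B\le\Big(e^{-2}+\frac{64eB}{A}\Big)\|\cR\|_s\le\tfrac12\|\cR\|_s .
\]
This completes the step.

Let $\Psi$ be the composition of the $n$ time-one flows, a product in the manner of Dragt and Finn~\cite{DF}. Its inverse is obtained by running them backwards. The displacements sum to at most $8B/\alpha<\sigma/100$, and $2^{-n}\le e^{-2L}$.
\end{proof}

\subsection{Transformed Variables}

A tilde will mark the orbit after applying $\Phi^{-1}$, and a bar the orbit after also applying $\Psi^{-1}$. Assume (S). As long as
\begin{equation}
|\Omega_a(t)-\Omega_a^0|\le\Omega_a^0/30\quad\text{for all }a,
\label{eq:boot}
\end{equation}
the transformed orbit is defined, with $\tilde\Omega\in\cB$ and $\tilde w\in\cC$. Unmarked norms of real vectors other than $k$ are Euclidean from now on.

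\begin{lemma}\label{lem:drift}
There is a constant $E\ge1$, independent of $A$ and $L$, with the following property. Suppose that on $[t_0,t_1]$, with $t_1-t_0\le e^L$, Eq.~\eqref{eq:boot} holds and $\tilde\Omega(t)$ is nonresonant modulo $V$. Then
\begin{equation}
\tilde\Omega(t_1)-\tilde\Omega(t_0)=Dv+\xi,\qquad v\in V,\quad|\xi|\le E .
\label{eq:drift}
\end{equation}
Here $D$ is a positive diagonal matrix with $\max_aD_a/\min_aD_a\le S_*^2$, where $S_*=CS\ge1$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:nf} with $G=\tilde\Omega([t_0,t_1])$. The velocity of $\bar I$ is $\partial_\theta Z+\partial_\theta R$. The first term lies in $V$. Since $I_a=\mu_a/\Omega_a$, the $a$th component of the second is at most $C\eps_a^4e^{-2L}$, and $|\tilde I_a-\bar I_a|\le C\eps_a^4$. Hence $\tilde I(t_1)-\tilde I(t_0)$ is a vector in $V$ plus an error whose $a$th component is at most $C\eps_a^4$. Finally we have the exact relation
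\[
\tilde\Omega_a(t_1)-\tilde\Omega_a(t_0)=-D_a\big(\tilde I_a(t_1)-\tilde I_a(t_0)\big),\qquad
D_a=\tilde\Omega_a(t_0)\tilde\Omega_a(t_1)/\mu_a .
\]
Each $D_a$ is comparable to $\eps_a^{-4}$, and it is positive because the pair is like-signed.
\end{proof}

We now fix $A=\max(700B,E)$, so that $\alpha\ge EK$.

\section{The Geometry of Resonances}

\subsection{Scaled Projections}

Let $\cV_j$ be the finite family of $j$-dimensional subspaces spanned by integer vectors with $|k|\le K$. For $V\in\cV_j$, let $\pi_V$ be the orthogonal projection onto $V$, and let $\vol V$ be the covolume of the lattice $V\cap\Z^M$. Then $1\le\vol V\le K^j$. We set $\vol{\{0\}}=1$.

\begin{lemma}\label{lem:proj}
Let $V\in\cV_j$, let $D$ be as in Lemma~\ref{lem:drift}, and let $u=Dv$ with $v\in V$. Then $|u|\le\min(S_*,\vol V)\,|\pi_Vu|$.
\end{lemma}

\begin{proof}
We have $|D^{-1/2}u|^2=v\cdot\pi_Vu\le D_{\min}^{-1/2}|D^{-1/2}u|\,|\pi_Vu|$. Together with $|u|\le D_{\max}^{1/2}|D^{-1/2}u|$, this gives the bound with $S_*$.

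The other bound rests on an identity of~\cite{BT}, whose short proof we include. Let the rows of $\mathsf A$ be a basis of $V\cap\Z^M$, and put $b=\mathsf Au$. Then $u=D\mathsf A^T(\mathsf AD\mathsf A^T)^{-1}b$. For each set $J$ of $j$ columns with $\det\mathsf A_J\ne0$, let $u^J$ be the solution of $\mathsf Au^J=b$ supported on $J$. For any $y\in\R^M$, the rank-one update formula for determinants and the Cauchy--Binet formula give
\[
1+y\cdot u=\frac{\det\big((\mathsf A+by^T)D\mathsf A^T\big)}{\det(\mathsf AD\mathsf A^T)}
=\frac{\sum_J(\det\mathsf A_J)^2\big(\prod_{a\in J}D_a\big)(1+y\cdot u^J)}{\sum_J(\det\mathsf A_J)^2\prod_{a\in J}D_a}.
\]
So $u$ is a convex combination of the $u^J$.

Let the rows of $\mathsf O$ be an orthonormal basis of $V$. The singular values of $\mathsf O_J$ are at most one, and their product is $|\det\mathsf A_J|/\vol V\ge1/\vol V$. The smallest is therefore at least $1/\vol V$. Since $\mathsf Ou^J=\mathsf Ou$, we obtain $|u^J|\le\vol V|\pi_Vu|$.
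\end{proof}

\subsection{Confinement}

The centers can supply energy to the dimers, so conservation of energy does not confine the individual spin rates. We use resonant zones instead. Put $\kappa_j=\min(S_*,K^j)$ and
\begin{equation}
\lambda_0=0,\qquad\lambda_1=3\alpha,\qquad\lambda_{j+1}=28K\kappa_j\lambda_j\quad(j\ge1).
\label{eq:lambda}
\end{equation}
For $j\ge1$ we have $\lambda_j\ge\alpha K^{j-1}\ge EK^j$. For $V\in\cV_j$ define the open zone $\cN(V)=\{\Omega:|\pi_V\Omega|<\lambda_j/\vol V\}$, and let $\cN_j$ be the union of these zones over $\cV_j$.

\begin{proposition}\label{prop:trap}
Let $\Omega(t)$, $0\le t\le T$, be a continuous path with $|\Omega(0)|\ge\lambda_M$. Suppose that, for every $V$, its increment has the form~\eqref{eq:drift} over each interval on which it is nonresonant modulo $V$. Then $|\Omega(t)-\Omega(0)|\le8\lambda_{M-1}+2E$ on $[0,T]$.
\end{proposition}

\begin{proof}
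Let $j\ge0$ be the least index for which the path is not contained in $\cN_{j+1}$. Since $\Omega(0)\notin\cN_M$, we have $j\le M-1$. Choose a time $t_*$ with $\Omega^*=\Omega(t_*)\notin\cN_{j+1}$.

Take any $V'\in\cV_j$ and any integer $k\notin V'$ with $|k|\le K$. Put $V_+=V'+\R k$ and $k_\perp=k-\pi_{V'}k$. The Euclidean length $l$ of $k_\perp$ satisfies $\vol{V_+}/\vol{V'}\le l\le K$. Also
\[
l\,|\pi_{V_+}\Omega^*|\le l\,|\pi_{V'}\Omega^*|+|k_\perp\cdot\Omega^*|\le|k\cdot\Omega^*|+2K|\pi_{V'}\Omega^*| .
\]
Because $\Omega^*\notin\cN(V_+)$, it follows that
\begin{equation}
|k\cdot\Omega^*|+2K|\pi_{V'}\Omega^*|\ge\lambda_{j+1}/\vol{V'} .
\label{eq:key}
\end{equation}

Suppose first that $j=0$. By Eq.~\eqref{eq:key}, every point within $2E$ of $\Omega^*$ is nonresonant modulo $\{0\}$. While the path stays in that ball, Eq.~\eqref{eq:drift} keeps it within $E$ of $\Omega^*$. It therefore never leaves, and the claim follows.

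Now let $j\ge1$. The whole path lies in $\cN_j$. Choose $V\in\cV_j$ with $\Omega^*\in\cN(V)$, and put
\[
\delta=\lambda_j/\vol V\ge E,\qquad\kappa=\min(S_*,\vol V)\le\kappa_j,\qquad\rho=4\kappa\delta\le4\lambda_j .
\]
Consider a point $\Omega$ with
\begin{equation}
|\Omega-\Omega^*|\le2\rho,\qquad|\pi_V\Omega|\le\delta .
\label{eq:set}
\end{equation}
It has two properties.

(i) \emph{It is nonresonant modulo $V$.} For $k\notin V$ with $|k|\le K$, Eq.~\eqref{eq:key} gives
\[
|k\cdot\Omega|\ge28K\kappa_j\delta-2K\delta-2K\rho\ge K\delta\ge\alpha .
\]

(ii) \emph{It lies in no zone $\cN(V'')$ with $V''\in\cV_j$, $V''\ne V$.} Suppose otherwise, and relabel $V,V''$ as $V_1,V_2$ so that $\vol{V_1}\le\vol{V_2}$. Choose an integer $k\in V_2\setminus V_1$ with $|k|\le K$. Then $|k\cdot\Omega|\le K\lambda_j/\vol{V_1}$ and $|\pi_{V_1}\Omega|\le\lambda_j/\vol{V_1}$. Equation~\eqref{eq:key} with $V'=V_1$ yields
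\[
\lambda_{j+1}\le3K\lambda_j+6K\rho\vol{V_1}\le27K\kappa_j\lambda_j ,
\]
which contradicts Eq.~\eqref{eq:lambda}.

Take the largest interval around $t_*$ on which the path satisfies Eq.~\eqref{eq:set}. It is closed. For $t$ in this interval, (i) gives $\Omega(t)-\Omega^*=Dv+\xi$, with $|\pi_VDv|\le2\delta+E$. Lemma~\ref{lem:proj} then gives
\[
|\Omega(t)-\Omega^*|\le\kappa(2\delta+E)+E\le\rho .
\]
Since $\Omega(t)\in\cN_j$, (ii) gives $\Omega(t)\in\cN(V)$. Both inequalities in Eq.~\eqref{eq:set} are thus strict, so the interval is also open in $[0,T]$ and must equal it. The path has diameter at most $2\rho\le8\lambda_{M-1}$.
\end{proof}

\section{Results}

\subsection{Efficiency and Accuracy}

The \emph{reduced system} is the Hamiltonian system of $h+Z$ in Eq.~\eqref{eq:nf}. To approximate an orbit, we apply $(\Phi\circ\Psi)^{-1}$ to its initial point, follow the reduced system, and map back with $\Phi\circ\Psi$.

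\begin{theorem}\label{thm:red}
There are constants $\beta,C,c>0$, depending only on $N$ and the circulations, with the following property. Assume \textup{(S)} with $T\ge1$, and let
\[
L\ge\beta T,\qquad TL^M\le c\,\eps^{-2}.
\]
Then Proposition~\ref{prop:nf} applies with a subspace $V$ of dimension at most $M-1$, determined by $\Omega^0$, $T$ and $L$, and the following hold.
\begin{enumerate}
\item[(a)] Put $\nu=\Omega^0-\pi_V\Omega^0$. In the variables $(\Omega,\theta-\nu t,w)$ the reduced system is autonomous. On $\cU_{\sigma/4}$ its velocity is at most $CTL^{M-1}$, and its Jacobian is at most $C$.
\item[(b)] On $[0,T]$, the approximate orbit has errors at most $Ce^{-L}$ in all vortex positions, in the angles $\theta_a$, in the ratios $r_a/\eps_a$, and in the energy.
\end{enumerate}
In particular, for fixed $T$ and small $\eps$, the error can be made at most $C\exp[-(c/T)^{1/M}\eps^{-2/M}]$.
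\end{theorem}

\begin{proof}
While Eq.~\eqref{eq:boot} holds, $|\tilde\Omega(t)-\Omega^0|_\infty\le\rho$, where $\rho=C_0+BT$. For small $c$ this improves Eq.~\eqref{eq:boot} strictly, so it holds on $[0,T]$. Let $G$ be the cube $|\Omega-\Omega^0|_\infty\le\rho$, and put
\begin{equation}
V=\operatorname{span}\{k\in\Z^M:\ |k|\le K,\ |k\cdot\Omega^0|<\alpha+|k|\rho\}.
\label{eq:V}
\end{equation}
Every point of $G$ is nonresonant modulo $V$.

If $j=\dim V\ge1$, choose a basis among the vectors in Eq.~\eqref{eq:V}. Its Gram determinant is at least one, so the dual basis vectors have length at most $K^{j-1}$. Therefore
\[
|\pi_V\Omega^0|\le jK^{j-1}(\alpha+K\rho)\le CTL^j .
\]
For small $c$ this rules out $j=M$, since $|\Omega^0|$ is at least a constant times $\eps^{-2}$.

We have $k\cdot\nu=0$ for $k\in V$, so $Z$ is unchanged by the shift $\theta\mapsto\theta-\nu t$. The new angles have velocity $\Omega-\nu+\cZ^\theta$, and $|\Omega-\nu|\le CTL^{M-1}$. By Cauchy's inequality, the Jacobian is at most $\beta=1+8B/\sigma$ in the maximum norm. This proves (a).

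The exact orbit $\bar x(t)$ stays within $\sigma/100$ of $G\times\mathbb{T}^M\times\cC$, and solves the reduced equations with a defect of at most $Be^{-2L}$. While the reduced orbit is within $\sigma/8$ of it, Gronwall's inequality bounds their distance by
\[
(B/\beta)\,e^{\beta t-2L}\le(\sigma/8)\,e^{-L}.
\]
This bound therefore holds on all of $[0,T]$. By Cauchy's inequality, $\Psi$ is uniformly Lipschitz in $x$, and $\Phi$ is uniformly Lipschitz in scaled coordinates. The scaled coordinates are uniformly Lipschitz functions of $x$, and the quantities in (b) are uniformly Lipschitz functions of the scaled coordinates.
\end{proof}

For a given tolerance and horizon, $L$ is fixed. The bounds in (a) are then independent of $\eps$, whereas the original equations contain rates of order $\eps_M^{-2}$. For one dimer, $V=\{0\}$. The decoupled description of~\cite{SB} is then valid to all orders, with error $\exp(-c\eps^{-2}/T)$.

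\subsection{Long-Time Conservation of the Dimer Sizes}

Define $\Lambda(L)=\prod_{i=0}^{M-2}L\min(S,L^i)$, with $\Lambda=1$ when $M=1$.

\begin{theorem}\label{thm:long}
There are constants $C,c>0$, depending only on $N$ and the circulations, with the following property. Assume \textup{(S)}, and let $L\ge1$ satisfy $T\le e^L$ and $L\Lambda(L)\le c\,\eps^{-2}$. Then, for all $a$ and $0\le t\le T$,
\begin{equation}
|\Omega_a(t)-\Omega_a(0)|\le C\Lambda(L),\qquad
\left|\frac{r_a(t)}{r_a(0)}-1\right|\le C\eps_a^2\Lambda(L).
\end{equation}
\end{theorem}

\begin{proof}
Work on the largest initial interval on which Eq.~\eqref{eq:boot} holds. Equations~\eqref{eq:params} and~\eqref{eq:lambda} give
\[
\lambda_{M-1}\le C\Lambda(L),\qquad\lambda_M\le CSL\Lambda(L),
\]
where the second bound uses $\kappa_{M-1}\le S_*$. On the other hand, $|\tilde\Omega(0)|$ is at least a constant times $\eps_M^{-2}=S\eps^{-2}$. The factors $S$ cancel, so $|\tilde\Omega(0)|\ge\lambda_M$ when $c$ is small.

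By Lemma~\ref{lem:drift}, Proposition~\ref{prop:trap} applies to $\tilde\Omega$. Since $|\Omega-\tilde\Omega|_\infty\le C_0$, the first estimate follows on this interval. For small $c$ it improves Eq.~\eqref{eq:boot} strictly, so the interval is all of $[0,T]$. The second estimate follows because $r_a$ is proportional to $\Omega_a^{-1/2}$.
\end{proof}

We always have $\Lambda(L)\le L^{M(M-1)/2}$, and the choice $L=\ln(e+t)$ gives Eq.~\eqref{eq:law}. For example, two dimers of any sizes have spin rates that change by $O(\ln(e+t))$ up to times $\exp(c/\eps)$. For $M\ge2$ we also have $\Lambda(L)\le S^{M-2}L^{M-1}$. With bounded size ratios, the time is therefore $\exp(c\eps^{-2/M})$.

Hypothesis (S) is automatic for vortices of one sign.

\begin{corollary}
Suppose that all circulations have the same sign and that the initial distances between centers lie in $[1,d]$. Then Theorem~\ref{thm:long} holds without \textup{(S)}, with constants that also depend on $d$.
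\end{corollary}

\begin{proof}
Conservation of $\sum_{j<k}\Gamma_j\Gamma_k|z_j-z_k|^2$ bounds all distances from above. With conservation of $H$, this shows that the solution is global. While $\eps_a/2\le r_a\le2\eps_a$ for all $a$, the function $h$ changes by a bounded amount, so $H-h$ remains bounded.

Now $H-h$ is the sum of $-\Gamma_j\Gamma_k\ln|z_j-z_k|/2\pi$ over vortices that do not form a dimer. Each term is bounded below, and hence each is bounded above. The centers therefore stay at least some fixed $d_*>0$ apart. After scaling by $d_*$, Theorem~\ref{thm:long} applies and keeps each $r_a$ strictly between $\eps_a/2$ and $2\eps_a$. Continuation in time completes the proof.
\end{proof}

For most initial sizes, the dimers decouple completely.

\begin{corollary}
Assume \textup{(S)}, $\eps\le c$ and $T\le e^L$. Suppose that $|k\cdot\Omega^0|\ge\alpha+(C_0+2E)K$ whenever $0<|k|\le K$. Then Eq.~\eqref{eq:nf} holds along the whole orbit with $Z$ independent of $\theta$, and $|\Omega_a(t)-\Omega_a(0)|\le C$. If $M\ge2$ and $\Omega^0$ is uniformly distributed in a box $\prod_a[\Omega_a^*,2\Omega_a^*]$, the condition on $\Omega^0$ fails with probability at most $CL^M/\min_a\Omega_a^*$.
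\end{corollary}

\begin{proof}
The cube of half-width $C_0+2E$ about $\Omega^0$ is nonresonant modulo $\{0\}$. The path $\tilde\Omega$ starts within $C_0$ of its center, and by Lemma~\ref{lem:drift} moves by at most $E$ while inside. It therefore stays inside, and Eq.~\eqref{eq:boot} persists. Each $k$ excludes a slab of probability at most $CL/(|k|_\infty\min_a\Omega_a^*)$. Finally, $\sum_{0<|k|\le K}|k|_\infty^{-1}\le CK^{M-1}$.
\end{proof}

\subsection{Two Dimers in Resonance}

We now show that resonances have real effects. Take four vortices. Pair 1 has circulations $(1,1)$, and pair 2 has circulations $(-1-s,-1+s)$, with $s=0$ or $s=\sqrt2$. Then $\hG_1=-\hG_2=2$, $\gamma_1=1/2$ and $\gamma_2=(s^2-1)/2$. For $s=\sqrt2$ the second pair is not like-signed. Proposition~\ref{prop:strain} still applies, because its proof uses only $\hG_a\ne0$. In that case $\Omega_2=\mu_2/I_2$ is negative.

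Write
\[
\varphi_a=\arg\zeta_a,\qquad\omega_a=\frac{\hG_a}{2\pi r_a^2},\qquad\Delta=w_1-w_2,\qquad\psi=2\varphi_1+2\varphi_2-4\arg\Delta .
\]
We work in the tilde variables and omit the tildes. Take $r_1=r_2=\eps$, $\Delta=1$ and $\psi=\pi/2$ initially. Error terms below refer to $\eps\to0$ on a fixed time interval. Since $\hG_1+\hG_2=0$, the flow of $H_0$ preserves $\Delta$, so $\Delta=1+O(\eps^4)$. Since $\cY$ is bounded, $\omega_1/\omega_2=-1+O(\eps^2)$.

By Eq.~\eqref{eq:Q}, the part of $Q_2$ that depends on dimer 1 is $P+O(\eps^5)$, where
\begin{equation}
P=\frac{3\gamma_1\gamma_2}{4\pi}\operatorname{Re}\frac{\zeta_1^2\zeta_2^2}{\Delta^4}
=\frac{3\gamma_1\gamma_2}{4\pi}\frac{r_1^2r_2^2}{|\Delta|^4}\cos\psi .
\end{equation}
In Eq.~\eqref{eq:Fa} and in $F$, dropping the compositions with flows costs $O(\eps^6)$. The bracket $\{Q_1,\chi_2\}$ is $O(\eps^6)$. So are the parts of $\{H_0,\chi_2\}$ and $\{Q_2,\chi_2\}$ that depend on dimer 1. The remaining bracket is $\{h_1,\chi_2\}=-(\omega_1/\omega_2)P+O(\eps^5)$. Thus, on a fixed complex domain $\cD_{s'}$,
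\[
F=-(\omega_1/\omega_2)P+f_1+f_2+O(\eps^5),
\]
where $f_a=O(\eps^4)$ depends only on $w$ and dimer $a$.

The spin rates obey $\dot\omega_a=-\hG_a(\pi\gamma_ar_a^4)^{-1}\partial_{\varphi_a}F$. The contribution of $f_a$ is bounded and has zero mean in $\varphi_a$. One integration by parts along the orbit shows that its time integral is $O(\eps^2)$. Therefore
\begin{equation}
\omega_1(t)-\omega_1(0)=\frac{3\gamma_2}{\pi^2}\int_0^t\sin\psi\,dt'+O(\eps),\qquad
\omega_2(t)-\omega_2(0)=-\frac{3}{2\pi^2}\int_0^t\sin\psi\,dt'+O(\eps).
\end{equation}
Also $\dot\psi=2(\omega_1+\omega_2)+O(\eps^2)$. By Gronwall's inequality, $\psi$ is within $O(\eps)$ of the solution of
\begin{equation}
\ddot\psi=\frac{3(2\gamma_2-1)}{\pi^2}\sin\psi,\qquad\psi(0)=\frac\pi2,\quad\dot\psi(0)=0 .
\end{equation}

For $s=0$ this is the pendulum $\ddot\psi=-(6/\pi^2)\sin\psi$. Suppose that the dimers are instead treated one at a time, with the centers following $H_0$ and each spin rate held constant. Then $\psi$ is linear in $t$. That model has a phase error of order one, and so a position error comparable to the size of a dimer. The coupling retained in Theorem~\ref{thm:red} cannot be omitted.

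For $s=\sqrt2$ the phase stays at $\pi/2$, and $\omega_1(t)-\omega_1(0)=3t/(2\pi^2)+O(\eps)$. In the original variables this changes by at most $2C_0$. Taking $t$ large and then $\eps$ small violates Eq.~\eqref{eq:law}. The sign condition on the pairs therefore cannot be dropped from Theorem~\ref{thm:long}.

\subsection{Vortices in a Bounded Domain}

In a bounded domain, $H$ gains the term $\frac12\sum_{j,k}\Gamma_j\Gamma_kg(z_j,z_k)$. Here $g$ is the regular part of the Green function. It is symmetric, real analytic, and harmonic in each variable. Add to (S) the requirement that the centers stay in a fixed compact set, and restrict $\cC$ to a slightly larger one. Decrease the complex widths so that $g$ extends holomorphically. Theorems~\ref{thm:red} and~\ref{thm:long} then hold, with constants that also depend on the domain and the compact set.

Only Proposition~\ref{prop:strain} needs to be revisited. The function $Q_a=H_a-H_{a-1}-h_a$ still has no term linear in any $\zeta_b$, so Eq.~\eqref{eq:Qbound} holds. By the mean value property, its interactions with other vortices average to zero over $\theta_a$. The self-interaction leaves a mean $\bar Q_a(I_a,w_a)=O(\eps_a^2)$.

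Define $\chi_a$ from $Q_a-\bar Q_a$. The right side of Eq.~\eqref{eq:Fa} becomes $H_{a-1}+h_a+\bar Q_a+F_a$, again with $F_a=O(\eps_a^4)$ depending only on $w$ and dimers $1,\dots,a$. The later maps turn $\bar Q_a$ into
\[
\bar Q_a+\sum_{b<a}(\bar Q_a\circ\Phi_b-\bar Q_a)\circ\Phi_{b-1}\circ\dots\circ\Phi_1 .
\]
The first term contains no angle and has bounded derivatives. The $b$th term of the sum is $O(\eps_a^2\eps_b^4)$, and depends only on $w$, $I_a$ and dimers $1,\dots,b$. Hence $|\partial_{\theta_b}F|\le C\eps_b^4$ still holds, and the other derivatives of $F$ are bounded. So $\cY$ is bounded and the displacements of $\Phi$ obey the same estimates. The proofs of the two theorems use nothing more.

\subsection{Algorithmic Concerns}

Equation~\eqref{eq:V} is a test on the initial spin rates that identifies which couplings to keep. If $V=\{0\}$, the actions of the reduced system are constants. The centers then obey a closed system, and the angles follow by quadrature. Otherwise one also integrates $\dim V$ resonant phases and their conjugate actions.

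Theorem~\ref{thm:red} concerns the exact flow of the reduced system. We have not bounded the cost of evaluating $Z$ and $\Psi$, and we report no implementation. The constants have not been optimized, and they depend on $N$.

\section{Summary and Conclusions}

We have extended the fourth-order reduction of one vortex dimer to an exponentially accurate reduction of any number of dimers, with arbitrary sizes and resonances. The starting point is that the strain on a dimer changes at a bounded rate. Removing it one dimer at a time leaves a bounded perturbation of the spin rates. A resonant normal form then gives a reduced system without the fast time scales, and a confinement argument limits the drift of every spin rate to a power of $\ln t$. For vortices of one sign, this yields exponentially long stability under conditions on the initial data alone.

The four-vortex examples show that the resonant terms and the sign condition both matter. They do not show that the exponents are optimal. In particular, we do not know whether $M(M-1)/2$ can be lowered to $M-1$ uniformly in the sizes, or whether some vortex motion attains the logarithmic growth allowed for two dimers.

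\end{document}
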